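\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[total={150mm,225mm}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{SA}{Standing Assumption}
\numberwithin{equation}{section}

\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\da}{{\downarrow}}
\newcommand{\w}{\mathbin{\&}}
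\newcommand{\y}{\mathbf{y}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\begin{frontmatter}
\title{Ideal completion and Scott topology of fuzzy orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper characterizes the quantales for which forward Cauchy ideals form a saturated class, and counts the steps needed to reach the Yoneda completion when they do not. For a quantale with a regular, Lindel\"of unit the number of steps is exactly $1$, $2$ or $\omega_1+1$. It is also shown that, for a continuous t-norm, a class of flat ideals has a full Scott topology functor if and only if it consists of forward Cauchy ideals.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Domain theory starts from two facts about ideals (directed lower sets) of partially ordered sets \cite{Gierz}. First, a directed union of ideals is an ideal, so the free directed completion is obtained in a single step. Second, a map preserves directed suprema if and only if it is continuous for the Scott topologies, so the passage from order to topology loses nothing.

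For orders valued in a quantale $\CQ$, the most widely used substitute for ideals is the class $\CW$ of forward Cauchy ideals, and the corresponding notion of completeness is Yoneda completeness \cite{BvBR,FS,FSW,Wagner}. Another substitute is the class $\CF$ of flat ideals, which goes back to Vickers \cite{Vickers}. Lai, Zhang and Zhang \cite{LZZ} compared these classes and proposed to test any class of fuzzy ideals by its saturatedness and by the topology it generates. Their work leaves two questions open, one for each of the facts above.

\begin{enumerate}
\item[(Q1)] For which quantales is $\CW$ saturated? Flagg, S\"underhauf and Wagner \cite{FSW} proved saturatedness for value quantales, and Lai and Zhang \cite{LZ07} for continuous integral quantales. Whether it holds in general is stated as unknown in \cite[Section 4]{LZ20}.

\item[(Q2)] Every class $\Phi$ of flat ideals gives a functor $\Sigma_\Phi$ that sends a $\CQ$-ordered set to its Scott $\CQ$-topology. Is this functor full? The question is raised in \cite[Section 5]{LZZ}. The version for closed sets is known to be full \cite{LZZ,LiZ,Wagner}, and the version for open sets has been studied on continuous objects \cite{WYL,ZZ}.
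\end{enumerate}

This paper answers both questions. It also determines how far the ideal completion is from being complete when $\CW$ is not saturated. Section 2 fixes the notation, and the results are distributed as follows.

Section 3 settles (Q1). The class $\CW$ is saturated if and only if
\[1=\bv\{t\mid t\ll s\ll 1\text{ for some }s\}.\]
So a complete Boolean algebra has to be atomic, and the topology of a regular space has to be locally compact. The simpler condition $1=\bv\{t\mid t\ll1\}$ is not sufficient. When even this condition fails, there is a continuous $\CQ$-ordered set without the interpolation property.

Section 4 concerns the number $\rho(\CQ)$ of times that limits of forward Cauchy nets must be adjoined to obtain the free Yoneda completion. The upper bounds require the unit of $\CQ$ to be \emph{regular}, a condition satisfied by continuous quantales, regular frames and complete MV-algebras. For such quantales the main results are: (i) The cases $\rho(\CQ)=1$ and $\rho(\CQ)=2$ are characterized. (ii) If the unit is also Lindel\"of, then $\rho(\CQ)$ is $1$, $2$ or $\omega_1+1$. For instance, $[0,1]$ needs one step, the Lebesgue measure algebra needs two, and the topology of the rationals needs $\omega_1+1$. (iii) Every ordinal $\lambda^++1$, with $\lambda$ an infinite cardinal, occurs. (iv) No finite value other than $1$ and $2$ occurs if $V=L$, but such a value occurs if there is a measurable cardinal.

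Section 5 answers (Q2) in the negative and gives a criterion for fullness that involves only $\CQ$ and its open sets. For a continuous t-norm, $\Sigma_\Phi$ is full exactly when $\Phi$ is a subclass of $\CW$. In particular, $\Sigma_\CF$ is full exactly when the t-norm is Archimedean. For a frame, $\Sigma_\CF$ is full exactly when the frame is Boolean.

\section{Preliminaries}

The terminology follows \cite{Gierz,LZZ}.

\begin{SA} $\CQ=(Q,\w)$ is a commutative integral quantale with $0\neq1$. That is, $Q$ is a complete lattice, and $\w$ is a commutative monoid operation that distributes over joins and has the top element $1$ as unit. Its residuation is written $\ra$. \end{SA}

A \emph{$\CQ$-ordered set} is a set $A$ with a map $A\times A\lra Q$ such that $A(x,x)=1$ and $A(y,z)\w A(x,y)\leq A(x,z)$. A map $\phi:A\lra Q$ is a \emph{fuzzy lower set} if $\phi(y)\w A(x,y)\leq\phi(x)$, and $\chi:A\lra Q$ is a \emph{fuzzy upper set} if $A(x,y)\w\chi(x)\leq\chi(y)$. Put
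\[\sub(\phi,\psi)=\bw_x\big(\phi(x)\ra\psi(x)\big),\qquad \phi\otimes\chi=\bv_x\phi(x)\w\chi(x).\]
The fuzzy lower sets form a $\CQ$-ordered set $\CP A$ under $\sub$. The \emph{representable} ones, $\y(a)=A(-,a)$, satisfy $\sub(\y(a),\phi)=\phi(a)=\phi\otimes A(a,-)$ and $\y(a)\otimes\chi=\chi(a)$. A \emph{supremum} of $\phi$ is an element with $A(\sup\phi,x)=\sub(\phi,\y(x))$ for all $x$. A $\CQ$-order preserving map $f:A\lra B$ induces $f^\ra(\phi)=\bv_x\phi(x)\w\y(f(x))$, and
\[\sub(f^\ra(\phi),\psi)=\sub(\phi,\psi\circ f),\qquad f^\ra(\phi)\otimes\chi=\phi\otimes(\chi\circ f).\]

For a net in $Q$, or pointwise for a net in $\CP A$, we write $\liminf_ia_i=\bv_i\bw_{j\geq i}a_j$. A \emph{modulus} of a net $\{x_i\}$ in $A$ is an increasing net $\{u_i\}$ in $Q$ with join $1$ such that $u_i\leq A(x_j,x_k)$ whenever $i\leq j\leq k$. A net is \emph{forward Cauchy} if it has a modulus. It then generates the \emph{forward Cauchy ideal} $\liminf_i\y(x_i)$, and $\CW(A)$ denotes the set of these. A \emph{Yoneda limit} of the net is an element $a$ with $A(a,x)=\liminf_iA(x_i,x)$ for all $x$, equivalently a supremum of the ideal it generates. $A$ is \emph{Yoneda complete} if all forward Cauchy nets have Yoneda limits.

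The next lemma is essentially known; its second part is due to Wagner \cite{Wagner}.

\begin{lem}\label{limit} Let $\{\phi_i\}$ be a net in $\CP A$ with modulus $\{u_i\}$, and let $\phi=\liminf_i\phi_i$.
\begin{enumerate}[(1)]
\item $\phi=\bv_iu_i\w\phi_i$, and $\phi$ does not change on passing to a cofinal subnet.
\item $\sub(\phi,\psi)=\liminf_i\sub(\phi_i,\psi)$ for all $\psi\in\CP A$.
\item $\phi\otimes\chi=\liminf_i(\phi_i\otimes\chi)$ for every fuzzy upper set $\chi$.
\end{enumerate}\end{lem}

\begin{proof} (1) Clearly $u_i\w\phi_i\leq\bw_{j\geq i}\phi_j$. Conversely, $u_k\w\bw_{j\geq i}\phi_j\leq u_l\w\phi_l$ for $l\geq i,k$, and $l$ can be taken in any cofinal subset. Now take joins over $k$ and $i$.

(2) If $p\w\phi\leq\psi$, then $p\w u_i\leq\sub(\phi_j,\psi)$ for $j\geq i$. If $p\w\phi_j\leq\psi$ eventually, then $p\w\phi\leq\psi$.

(3) Both sides equal $\bv_iu_i\w(\phi_i\otimes\chi)$, by (1) for $A$ and for a singleton. \end{proof}

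We call $\phi$ the \emph{limit} of $\{\phi_i\}$. Directed joins are a special case.

Let $\CW_0(A)$ be the set of representables. Let $\CW_{\alpha+1}(A)$ be the set of limits of forward Cauchy nets in $\CW_\alpha(A)$, and take unions at limit ordinals. Thus $\CW_1=\CW$. The union $\CW_\infty(A)$ of all stages is the free Yoneda completion of $A$, by the general theory of free cocompletions \cite{AK,Kelly}. A statement about $\CW_\infty(A)$ is proved \emph{by induction} if it is checked for representables and shown to pass to limits.

\begin{defn} $\rho(\CQ)$ is the least ordinal $\alpha$ such that $\CW_\alpha(A)=\CW_\infty(A)$ for all $A$, and is $\infty$ if there is none. \end{defn}

The class $\CW$ is \emph{saturated} if $\bv_{\phi}\Theta(\phi)\w\phi\in\CW(A)$ for all $A$ and all $\Theta\in\CW(\CW(A))$. If $\Theta$ is generated by $\{\phi_i\}$, this join is $\liminf_i\phi_i$ by Lemma \ref{limit}(3). The chain of natural numbers shows that $\rho(\CQ)\neq0$. So $\CW$ is saturated if and only if $\rho(\CQ)=1$.

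A \emph{cover} is a subset of $Q$ with join $1$, and a \emph{covering ideal} is a directed lower set of $Q$ that is a cover. If $S$ and $T$ are directed covers, so is $S\w T=\{s\w t\mid s\in S,\ t\in T\}$. Hence covering ideals are closed under finite intersections. As usual, $t\ll s$ means that every directed set with join $\geq s$ has a member $\geq t$. The intersection of all covering ideals is $\{t\mid t\ll1\}$.

\begin{defn} $\add(\CQ)$ is the least cardinality of a family of covering ideals whose intersection is not a cover. If there is no such family, that is, if $1=\bv\{t\mid t\ll1\}$, then $\add(\CQ)=\infty$. \end{defn}

Suppose $\kappa=\add(\CQ)<\infty$. Taking partial intersections of such a family gives a decreasing chain
\begin{equation}\label{chain}\{E_\xi\}_{\xi<\kappa}\text{ of covering ideals such that }\textstyle\bigcap_{\xi<\kappa}E_\xi\text{ is not a cover.}\end{equation}
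A cofinal subchain has the same intersection, so $\kappa$ is an infinite regular cardinal. We fix this chain whenever $\add(\CQ)<\infty$. The set of finite subsets of a set $X$ is written $[X]^{<\omega}$.

\section{Saturatedness of forward Cauchy ideals}

\begin{thm}\label{saturated} The following are equivalent:
\begin{enumerate}[(1)]
\item The class of forward Cauchy ideals is saturated.
\item $\CW(A)$ is Yoneda complete for every $\CQ$-ordered set $A$.
\item $1=\bv\{t\mid t\ll s\ll1\text{ for some }s\in Q\}$.
\end{enumerate}\end{thm}

The sufficiency of (3) is a diagonal argument, as in the continuous case \cite{FSW,LZ07}. Necessity rests on a lemma.

\begin{lem}\label{uniform} Assume that $\CW(A)$ is Yoneda complete for every $A$. Let $P$ be a directed poset without a greatest element, and let $\{D_p\}_{p\in P}$ be ideals of $Q$ with $\liminf_p\bv D_p=1$. Then there is a directed cover each of whose members lies in $D_p$ for cofinally many $p$. \end{lem}

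\begin{proof} Let $A=\{(p,e)\mid p\in P,\ e\in D_p\}$, with
\[A((p,e),(q,f))=\begin{cases}1,&p=q\text{ and }e\leq f,\\ f,&p<q,\\ 0,&\text{otherwise}.\end{cases}\]
To check transitivity, consider two consecutive non-zero values along $(p,e),(q,f),(r,g)$. If $p=r$, then $e\leq f\leq g$. If $p<q=r$, their product is $f\leq g$. If $q<r$, their product is at most $g$.

Put $s_q=\bv D_q$. The directed join $\phi_q=\bv_{f\in D_q}\y(q,f)$ lies in $\CW(A)$. Its value at $(p,e)$ is $1$ if $p=q$, is $s_q$ if $p<q$, and is $0$ otherwise. So $s_r\leq\sub(\phi_q,\phi_r)$ for $q<r$. Hence $\{\phi_q\}$ is forward Cauchy, and its limit in $\CP A$ is the constant $1$. If $\phi$ is its Yoneda limit in $\CW(A)$, then
\[1=\sub(\phi,\phi)=\liminf_q\sub(\phi_q,\phi)=\sub(1,\phi).\]
Therefore the constant $1$ is generated by a net $x_i=(p_i,e_i)$ with a modulus $\{u_i\}$.

For each $p$ we have $\liminf_jA((p,0),x_j)\neq0$, so $p\leq p_j$ eventually. Given $i$ and $p$, we can thus find $i\leq j\leq k$ with $p\leq p_j<p_k$. Then $u_i\leq A(x_j,x_k)=e_k\in D_{p_k}$. So $\{u_i\}$ is the required cover. \end{proof}

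\begin{proof}[Proof of Theorem \ref{saturated}] Write $J=\{t\mid t\ll1\}$. The implication $(1)\Rightarrow(2)$ follows from Lemma \ref{limit}(2).

$(2)\Rightarrow(3)$ First let $P$ consist of the pairs $(D,n)$, where $D$ is a covering ideal and $n\in\mathbb N$. Order $P$ by reverse inclusion in $D$ and as usual in $n$, and put $D_{(D,n)}=D$. The cover given by Lemma \ref{uniform} is contained in every covering ideal. So $J$ is a cover.

Next suppose that some $t\in J$ is way below no $s\in J$. For each $s\in J$ choose an ideal $D_s$ with $s\leq\bv D_s$ and $t\notin D_s$. Apply Lemma \ref{uniform} to $P=J\times\mathbb N$ and $D_{(s,n)}=D_s$. The resulting directed cover has a member above $t$, because $t\ll1$. That member lies in some $D_s$, a contradiction.

$(3)\Rightarrow(1)$ The set in (3) is a covering ideal, so it contains $J$. Using this twice, choose for each $t\in J$ elements $t',t^+$ with $t\ll t'\ll t^+\ll1$.

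Let $\phi$ be the limit of a forward Cauchy net $\{\phi_i\}$, where $\phi_i$ is generated by a forward Cauchy net $\{x_{ia}\}_a$ in $A$. For $g:A\lra Q$ put $\ell(g)=\liminf_i\liminf_ag(x_{ia})$. Then
\[\phi(x)=\ell(A(x,-)),\qquad \sub(\phi,\psi)=\ell(\psi)\quad(\psi\in\CP A).\]
Say that a property holds \emph{almost everywhere} if, for all sufficiently large $i$, it holds at $x_{ia}$ for all sufficiently large $a$. Finitely many such properties can be satisfied at a single point. If $g\geq t$ almost everywhere, then $\ell(g)\geq t$. If $\ell(g)\geq t^+$, then $g\geq t$ almost everywhere, since $t\ll t'\ll t^+$.

Let $Z_t=\{x\mid\phi(x)\geq t^+\}$. Since $\ell(\phi)=1$ and $t^+\in J$, almost every point lies in $Z_t$. For each $x\in Z_t$ we have $A(x,-)\geq t$ almost everywhere.

By recursion on $|F|$, choose a point $z_F$ for each finite subset $F$ of the disjoint union $J\sqcup A$, so that for all $t\in F\cap J$:
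\begin{itemize}
\item $z_F\in Z_t$;
\item $A(x,z_F)\geq t$ for every $x\in Z_t$ that belongs to $F\cap A$ or is $z_G$ for some $G\subsetneq F$.
\end{itemize}
The net $\{z_F\}$ has the modulus $u_F=\bv(F\cap J)$. Let $\psi$ be the ideal it generates. For each $t\in J$, the first condition gives $\sub(\psi,\phi)=\liminf_F\phi(z_F)\geq t$. The second gives $\psi\geq t$ on $Z_t$, hence $\sub(\phi,\psi)=\ell(\psi)\geq t$. Since $J$ is a cover, $\phi=\psi\in\CW(A)$. \end{proof}

\begin{exmp}\label{first examples}
(1) In a complete Boolean algebra, $t\ll1$ holds if and only if $t$ is a finite join of atoms, and then $t\ll t$. So $\CW$ is saturated if and only if the algebra is atomic.

(2) An open set of a regular space $X$ is way below $X$ if and only if its closure is compact. So, for the frame of open sets of $X$, the class $\CW$ is saturated if and only if $X$ is locally compact.

(3) The element $s$ cannot be omitted from Theorem \ref{saturated}(3). Let $X$ be the Kat\v{e}tov extension of $\mathbb N$. Its points are the natural numbers and the free ultrafilters on $\mathbb N$, and $U$ is open if $U\cap\mathbb N$ belongs to every ultrafilter in $U$. Every open cover of $X$ has finitely many members that cover $\mathbb N$, since otherwise some free ultrafilter would not be covered. Hence $U\ll X$ if and only if $U\subseteq\mathbb N\cup F$ for a finite set $F$, and these sets cover $X$. Given $F$, choose an infinite $B\subseteq\mathbb N$ that belongs to no ultrafilter in $F$. The open sets $(\mathbb N\setminus B)\cup F\cup\{0,\dots,n\}$ show that $\mathbb N$ is not way below $\mathbb N\cup F$. So $\mathbb N\ll X$ cannot be interpolated, and $\CW$ is not saturated. \end{exmp}

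The remaining counterexamples concerning $\CW_\infty$ all come from one construction. A \emph{marked poset} is a poset $P$ with a non-empty lower set $L_p\subseteq Q$ for each $p\in P$. An ideal $I$ of $P$ is \emph{good} if there is a directed cover $U$, called a \emph{witness}, such that each $u\in U$ lies in $L_p$ for cofinally many $p\in I$. Let $\CG_1$ be the set of good ideals, and let $\CG_{\alpha+1}$ be the set of directed unions of members of $\CG_\alpha$. Take unions at limit ordinals, and let $\CG_\infty$ be the union of all stages.

Define $A_P=\{(p,e)\mid p\in P,\ e\in L_p\}$, with
\[A_P((p,e),(q,f))=\begin{cases}1,&(p,e)=(q,f),\\ f,&(p,e)\neq(q,f)\text{ and }p\leq q,\\ 0,&p\not\leq q.\end{cases}\]
This is a $\CQ$-order because $g\w f\leq g$. For an ideal $I$ of $P$, let $\phi_I(p,e)$ be $1$ if $p\in I$ and $0$ otherwise.

\begin{lem}\label{marked} $\CW_\alpha(A_P)=\CW_0(A_P)\cup\{\phi_I\mid I\in\CG_\alpha\}$ for all $\alpha\geq1$. In particular, if $P$ has no greatest element and $P\in\CG_\infty\setminus\CG_\alpha$, then $\rho(\CQ)>\alpha$. \end{lem}

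\begin{proof} Let $x_i=(p_i,e_i)$ be a net with modulus $\{u_i\}$ that is not eventually constant. We may assume that all $u_i\neq0$, so that $\{p_i\}$ is increasing. Given $i$, choose $k\geq i$ with $x_k\neq x_i$. Every $x_l$ with $l\geq k$ differs from $x_i$ or from $x_k$, so $e_l\geq u_i$. Hence $I=\da\{p_i\}$ is good with witness $\{u_i\}$, and the net generates $\phi_I$.

Conversely, let $I$ be good with witness $U$. The points $(p,u)$ with $p\in I$ and $u\in U\cap L_p$ are directed under the componentwise order. They form a net with modulus $(p,u)\mapsto u$ that generates $\phi_I$. This proves the case $\alpha=1$.

For the successor step, a forward Cauchy net in $\CW_\alpha(A_P)$ has either a cofinal subnet of representables or a cofinal subnet $\{\phi_{I_j}\}$ with $I_j\in\CG_\alpha$. In the first case its limit is in $\CW_1(A_P)$. In the second case $\{I_j\}$ is eventually increasing, because $\sub(\phi_I,\phi_{I'})=0$ unless $I\subseteq I'$. The limit then corresponds to a directed union. Every directed union arises in this way, and the limit step is trivial.

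Finally, $\phi_P$ is not representable if $P$ has no greatest element. \end{proof}

A Yoneda complete $\CQ$-ordered set $B$ is \emph{$\CW$-continuous} if there is a map $w:B\lra\CW(B)$ such that
\begin{equation}\label{way below}\sub(w(b),\Theta)=B(b,\sup\Theta)\quad\text{for all }b\in B,\ \Theta\in\CW(B).\end{equation}
It has the \emph{interpolation property} if $w(b)=\bv_cw(b)(c)\w w(c)$ for all $b$. This is automatic when $\CW$ is saturated, since the left adjoint $w$ preserves the supremum $b=\sup w(b)$; compare \cite{HW}.

\begin{prop} If $\add(\CQ)<\infty$, then some $\CW$-continuous $\CQ$-ordered set does not have the interpolation property. \end{prop}

\begin{proof} Let $\kappa=\add(\CQ)$. Since $1$ is not way below itself, there is a cover without a finite subcover. Take one of least cardinality $\mu$ and enumerate it. Its partial joins form a chain $\{d_\zeta\}_{\zeta<\mu}$ with join $1$ and with all $d_\zeta\neq1$.

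Mark $P=\kappa\times\mu$ by $L_{(\xi,\zeta)}=E_\xi\cap\da d_\zeta$, and let $A=A_P$. The good ideals are exactly the sets $\gamma\times\mu$ with $0<\gamma<\kappa$, a witness being $E_\gamma\w\{d_\zeta\}_\zeta$. Write $\phi_\gamma$ for $\phi_{\gamma\times\mu}$, where $0<\gamma\leq\kappa$. By Lemma \ref{marked}, the set $B=\CW_\infty(A)$ consists of $\CW(A)$ and the one further element $\phi_\kappa$. If $\Theta\in\CW(B)$ is generated by $\{b_i\}$, then $\sup\Theta=\liminf_ib_i=\Theta\circ\y$.

For $b\in\CW(A)$, it follows that $w(b)=\y^\ra(b)$ satisfies (\ref{way below}). Put $w(\phi_\kappa)=\bv_{0<\gamma<\kappa}B(-,\phi_\gamma)$. We need
\[\bw_{0<\gamma<\kappa}\Theta(\phi_\gamma)=B(\phi_\kappa,\sup\Theta).\]
If $\sup\Theta\neq\phi_\kappa$, then $\sup\Theta$ vanishes at some point, and both sides are $0$. If $\sup\Theta=\phi_\kappa$, then $\{b_i\}$ has no cofinal subnet of representables. So it is eventually an increasing net $\{\phi_{\gamma_i}\}$ with $\sup_i\gamma_i=\kappa$, and both sides are $1$. Thus $B$ is $\CW$-continuous.

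Since $\sub(\phi_1,\y(x))=0$ for all $x\in A$, we have $w(c)(\phi_1)=0$ for all $c\in\CW(A)$. Also $w(\phi_\kappa)(\phi_\kappa)=0$. So $\bv_cw(\phi_\kappa)(c)\w w(c)(\phi_1)=0$, whereas $w(\phi_\kappa)(\phi_1)=1$. \end{proof}

\section{The length of the Yoneda completion}

A map $Q\lra Q$ is \emph{Scott continuous} if it preserves directed joins.

\begin{defn} Write $t\prec s$ if there is a Scott continuous $f:Q\lra Q$ with $f(s)=1$ and $t\w f(x)\leq x$ for all $x$. The unit of $\CQ$ is \emph{regular} if, for every covering ideal $V$, the set $V^\circ=\{t\mid t\prec v\text{ for some }v\in V\}$ is a cover. The unit is \emph{Lindel\"of} if every cover has a countable subcover. \end{defn}

Note that $t\prec s$ implies $t\leq s$, and that $t'\leq t\prec s\leq s'$ implies $t'\prec s'$. If $f,f'$ show that $t,t'\prec s$, then $f\w f'$ shows that $t\vee t'\prec s$. So $V^\circ$ is an ideal.

\begin{exmp} The unit is regular in each of the following cases.
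\begin{enumerate}[(1)]
\item Continuous quantales: for $t\ll s$, use the characteristic map of $\{x\mid t\ll x\}$.
\item Regular frames, including complete Boolean algebras: if $\neg t\vee s=1$, where $\neg t=t\ra0$, use $f(x)=\neg t\vee x$.
\item Quantales in which each map $s\ra-$ is Scott continuous, since then $s\prec s$. These include the complete MV-algebras.
\item Products of two quantales with regular unit.
\end{enumerate}\end{exmp}

\begin{thm}\label{two} Suppose that the unit of $\CQ$ is regular, and let $\kappa=\add(\CQ)$.
\begin{enumerate}[(1)]
\item $\rho(\CQ)=1$ if and only if $\kappa=\infty$.
\item $\rho(\CQ)=2$ if and only if $\kappa<\infty$ and every cover has a subcover of cardinality less than $\kappa$.
\end{enumerate}\end{thm}

Two lemmas are needed.

\begin{lem}\label{transfer} Let $f:Q\lra Q$ be Scott continuous and let $\sigma\in\CW_\infty(A)$.
\begin{enumerate}[(1)]
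\item If $\chi,\chi'$ are fuzzy upper sets and $f\circ\chi\leq\chi'$, then $f(\sigma\otimes\chi)\leq\sigma\otimes\chi'$.
\item If $\psi,\psi'$ are fuzzy lower sets and $f\circ\psi\leq\psi'$, then $f(\sub(\sigma,\psi))\leq\sub(\sigma,\psi')$.
\end{enumerate}\end{lem}

\begin{proof} By induction, using Lemma \ref{limit} and $f(\liminf_ia_i)\leq\liminf_if(a_i)$. \end{proof}

The second lemma describes members of $\CW_\infty(A)$ by filters. The idea is modelled on the correspondence between flat modules and Cauchy filters in \cite{Vickers}. Fix $\phi\in\CW_\infty(A)$, and let $\CU$ be the set of fuzzy upper sets $\chi$ with $\phi\otimes\chi=1$. For $\CV\subseteq\CU$ define a fuzzy lower set by
\[\CV^\da(x)=\bv_{\chi\in\CV}\sub(\chi,A(x,-)).\]
A \emph{$t$-successor} of $\chi\in\CU$ is a member of $\CU$ of the form $t\ra A(z,-)$, where $t\leq\chi(z)$. We shall use the following condition on $\CQ$:
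\begin{enumerate}
\item[(D)] Every lower set of $Q$ whose Scott closure contains $1$ contains a covering ideal.
\end{enumerate}

\begin{lem}\label{filter} Suppose that the unit of $\CQ$ is regular.
\begin{enumerate}[(1)]
\item $\CU$ contains the constant $1$, is closed under binary meets, and satisfies $\CU^\da=\phi$.
\item If {\rm(D)} holds, then for each $\chi\in\CU$ there is a covering ideal $D_\chi$ such that $\chi$ has a $t$-successor for every $t\in D_\chi$.
\item Let $\CV\subseteq\CU$ be non-empty and closed under binary meets, and let $T$ be a directed cover. Suppose that for all $\chi\in\CV$ and $t\in T$, the set $\CV$ contains a $t'$-successor of $\chi$ for some $t'\geq t$. Then $\CV^\da\in\CW(A)$.
\end{enumerate}\end{lem}

\begin{proof} (1) By induction, every $\sigma\in\CW_\infty(A)$ satisfies $\sigma\otimes1=1$ and
\[(\sigma\otimes\chi_1)\w(\sigma\otimes\chi_2)\leq\sigma\otimes(\chi_1\wedge\chi_2).\]
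This gives the first two assertions. If $\chi\in\CU$ and $p\w\chi\leq A(x,-)$, then $p\leq\phi\otimes A(x,-)=\phi(x)$. So $\CU^\da\leq\phi$. By Lemma \ref{transfer}(1),
\begin{equation}\label{shrink} t\prec\phi(z)\ \Longrightarrow\ (t\ra A(z,-))\in\CU\ \Longrightarrow\ t\leq\CU^\da(z).\end{equation}
So $\phi\leq\CU^\da$ follows from the next claim, with $\sigma=\phi$ and $f$ the identity.

\emph{Claim.} Let $\sigma\in\CW_\infty(A)$, let $\psi\in\CP A$, and let $f$ be Scott continuous with $f(\sub(\sigma,\phi))=1$. If $t\prec f(\phi(z))$ always implies $t\leq\psi(z)$, then $\sigma\leq\psi$.

We use induction on $\sigma$. For representables the claim holds because $1\prec1$. Let $\sigma$ be the limit of $\{\sigma_i\}$. The elements $r_i=f(\bw_{j\geq i}\sub(\sigma_j,\phi))$ increase to $1$. Let $t\prec r_i$, by means of a map $g$. Then $gf(\sub(\sigma_j,\phi))=1$ for $j\geq i$. Moreover, $t'\prec gf(\phi(z))$ implies $t\w t'\prec f(\phi(z))$, by composing the two maps. So the induction hypothesis applies to $gf$ and $t\ra\psi$, and gives $t\leq\sub(\sigma_j,\psi)$ for $j\geq i$. Hence $t\leq\sub(\sigma,\psi)$. By regularity these $t$ form a cover, which proves the claim.

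(2) Let $L=\da\{\phi(z)\w\chi(z)\mid z\in A\}$, with Scott closure $\overline L$. We show by induction on $\sigma$ that $p\w\sigma\leq\phi$ implies $p\w(\sigma\otimes\chi)\in\overline L$. This is clear for representables. If $\sigma$ is the limit of $\{\sigma_i\}$ with modulus $\{u_i\}$, then $p\w u_i\w\sigma_i\leq\phi$. So $\overline L$ contains the elements $p\w u_i\w\bw_{j\geq i}(\sigma_j\otimes\chi)$, which increase to $p\w(\sigma\otimes\chi)$.

In particular $1\in\overline L$, so $L$ contains a covering ideal $V$. By (\ref{shrink}) we may take $D_\chi=V^\circ$.

(3) Consider all quadruples $i=(t_i,\chi_i,z_i,\chi_i')$ such that
\[t_i\in T,\qquad\chi_i,\chi_i'\in\CV,\qquad t_i\leq\chi_i(z_i),\qquad t_i\w\chi_i'\leq A(z_i,-).\]
By hypothesis, every pair in $T\times\CV$ occurs as some $(t_i,\chi_i)$. Put $i\leq j$ if $i=j$, or if $t_i\leq t_j$ and $\chi_j\leq\chi_i\wedge\chi_i'$. This is a directed preorder. For distinct $i\leq j$ we have $A(z_i,z_j)\geq t_i\w\chi_i'(z_j)\geq t_i\w t_j$. So $\{z_i\}$ has the modulus $\{t_i\w t_i\}$.

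Let $\psi$ be the ideal it generates. Since $t_i\leq\CV^\da(z_i)$, Lemma \ref{limit}(1) gives $\psi\leq\CV^\da$. Conversely, for $\chi\in\CV$ and $t\in T$ we have $\chi(z_j)\geq t$ eventually. Hence $t\w\sub(\chi,A(x,-))\leq\psi(x)$, and so $\CV^\da\leq\psi$. \end{proof}

\begin{proof}[Proof of Theorem \ref{two}] (1) Necessity follows from Theorem \ref{saturated}. Conversely, let $\kappa=\infty$. Suppose $e\ll1$ and $t\prec s\ll1$, by means of $f$. If $D$ is directed with $s\leq\bv D$, then $e\leq f(d)$ for some $d\in D$, so $t\w e\leq d$. Thus $t\w e\ll s\ll1$. The elements $t\w e$ form a cover, so Theorem \ref{saturated} applies.

(2) By (1), we may assume that $\kappa<\infty$ and $\rho(\CQ)\geq2$. In Steps 1 and 2 suppose that every cover has a subcover of cardinality less than $\kappa$. Then $\kappa$ is uncountable, since otherwise $1\ll1$.

\textbf{Step 1}. Condition (D) holds.

Let $L$ be a lower set. Let $K$ be the set of all $s$ such that $\da f(L)$ contains a covering ideal for every Scott continuous $f$ with $f(s)=1$. Then $K$ is a lower set containing $L$. It suffices to show that $K$ is closed under directed joins, for then we can take $s=1$ and $f$ the identity.

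Let $\{s_i\}$ be directed in $K$, with $f(\bv_is_i)=1$. By regularity there is a directed cover $T$ with $|T|<\kappa$ such that each $t\in T$ satisfies $t\prec f(s_i)$ for some $i$, by means of a map $g_t$. Since $s_i\in K$, each $\da g_tf(L)$ contains a covering ideal. The intersection $E$ of these ideals is a cover, and $T\w E\subseteq\da f(L)$.

\textbf{Step 2}. Every $\phi\in\CW_\infty(A)$ is a directed join of forward Cauchy ideals.

For each $\chi\in\CU$ choose a directed cover $T_\chi\subseteq D_\chi$ with $|T_\chi|<\kappa$, and choose a $t$-successor of $\chi$ for each $t\in T_\chi$. For a finite $S\subseteq\CU$, let $\CV(S)$ be the closure of $S$ under finite meets and the chosen successors. Then $|\CV(S)|<\kappa$, so $\bigcap_{\chi\in\CV(S)}\da T_\chi$ is a directed cover. By Lemma \ref{filter}, each $\CV(S)^\da$ lies in $\CW(A)$, and their directed join is $\phi$. Hence $\rho(\CQ)=2$.

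\textbf{Step 3}. If some cover $C$ has no subcover of cardinality less than $\kappa$, then $\rho(\CQ)>2$.

Let $P$ consist of the quadruples $(n,F,G,H)$, where $n\in\mathbb N$ is called the level, $F,G\in[C]^{<\omega}$, and $H$ is a finite set of maps $C\lra\kappa$. Put $(m,F,G,H)\leq(n,F',G',H')$ if $G\subseteq G'$, $H\subseteq H'$, and
\[(m=n\text{ and }F\subseteq F')\quad\text{or}\quad(m<n\text{ and }F\subseteq G').\]
Mark $(n,F,G,H)$ by $E_\xi\cap\da\bv F$, where $\xi=\sup\{h(c)\mid h\in H,\ c\in G\}$. For fixed $n,G,H$, the elements $(n,F,G,H)$ generate a good ideal. Taking directed unions, first over $(G,H)$ and then over $n$, shows that $P\in\CG_3$.

Suppose $P$ is a directed union of good ideals, and let $I$ be one of them. The union $Y$ of the $F$-components of the elements of $I$ is a cover. So some $h:C\lra\kappa$ maps $Y$ onto $\kappa$. Choose a member $I'\supseteq I$ of the family in which $h$ occurs and which, if the levels in $I$ are bounded, reaches a higher level than $I$. Each element of $I$ lies below an element of $I'$ of higher level. So, for each $c\in Y$, all sufficiently large elements of $I'$ have $c\in G$ and $h\in H$. A witness for $I'$ is therefore contained in every $E_\xi$, contradicting (\ref{chain}). Thus $P\notin\CG_2$, and Lemma \ref{marked} applies. \end{proof}

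We turn to the quantales not covered by Theorem \ref{two}. Call a cover $C$ of infinite cardinality $\lambda$ \emph{rich} if there is a map $g:[C]^{<\omega}\lra\lambda$ that sends $[C']^{<\omega}$ onto $\lambda$ for every subcover $C'\subseteq C$. An infinite cover without proper subcovers is rich. So is a countable cover without finite subcovers, by $g(F)=|F|$.

\begin{thm}\label{long} Let $\lambda$ be an infinite cardinal.
\begin{enumerate}[(1)]
\item If the unit is regular and every cover has a subcover of cardinality at most $\lambda$, then $\rho(\CQ)\leq\lambda^++1$.
\item If $\add(\CQ)\leq\lambda$ and there is a rich cover of cardinality $\lambda$, then $\rho(\CQ)\geq\lambda^++1$.
\end{enumerate}\end{thm}

\begin{proof}[Proof of (1)] Call a set \emph{small} if its cardinality is at most $\lambda$. A family is \emph{$\lambda^+$-directed} if each small subfamily has an upper bound in it. Let $\CS$ be the closure of $\CW_0(A)$ under limits of forward Cauchy nets with small index sets. Since $\lambda^+$ is a regular cardinal, $\CS\subseteq\CW_{\lambda^+}(A)$. So it suffices to show that every member of $\CW_\infty(A)$ is a directed join of members of $\CS$.

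By hypothesis, for every modulus $\{u_i\}$ there are
\begin{equation}\label{small cover}\text{a small cover }T\text{ and indices }i(t)\text{ with }t\prec u_{i(t)}\text{ for all }t\in T.\end{equation}

\textbf{Step 1}. Let $\sigma\in\CS$, and let $\{\psi_k\}$ be a $\lambda^+$-directed family in $\CP A$ with join $\psi$. If $t\prec\sub(\sigma,\psi)$, then $t\leq\sub(\sigma,\psi_k)$ for some $k$.

For a given $\sigma$ it is enough to treat the case $t=1$, for all families. Indeed, if $f$ shows that $t\prec\sub(\sigma,\psi)$, then $f\circ\psi\leq\bv_k(t\ra\psi_k)$. Lemma \ref{transfer}(2) gives $\sigma\leq\bv_k(t\ra\psi_k)$, and the case $t=1$ applies to this family.

Now use induction on $\sigma\in\CS$, and let $\sigma\leq\psi$. If $\sigma=\y(x)$, then the cover $\{\psi_k(x)\}$ has a small subcover, so some $\psi_k(x)$ equals $1$. Let $\sigma$ be the limit of a small net $\{\sigma_i\}$ with modulus $\{u_i\}$, and take $T$ as in (\ref{small cover}). For $j\geq i(t)$ we have $t\prec\sub(\sigma_j,\psi)$. The pairs $(t,j)$ form a small set, so the induction hypothesis gives a single $k$ with $t\leq\sub(\sigma_j,\psi_k)$ for all of them. Then $\sub(\sigma,\psi_k)=1$.

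\textbf{Step 2}. If $\phi$ is a directed join of members of $\CS$, then $\CS_\phi=\{\sigma\in\CS\mid\sigma\leq\phi\}$ is $\lambda^+$-directed.

The joins of the small directed subfamilies of the given family belong to $\CS_\phi$. They form a $\lambda^+$-directed family with join $\phi$, which is cofinal in $\CS_\phi$ by Step 1.

\textbf{Step 3}. The directed joins of members of $\CS$ are closed under limits.

Let $\{\phi_i\}_{i\in I}$ be a net of such joins, with modulus $\{u_i\}$ and limit $\phi$. Take $T$ as in (\ref{small cover}). Then $v_j=\bv\{t\in T\mid i(t)\leq j\}$ is another modulus. By an \emph{approximation} we mean a net $\{\sigma_j\}_{j\in J}$ such that:
\begin{itemize}
\item $J$ is a small directed subset of $I$ containing every $i(t)$;
\item $\sigma_j\in\CS_{\phi_j}$, and $t\w\sigma_j\leq\sigma_k$ whenever $i(t)\leq j\leq k$ in $J$.
\end{itemize}
An approximation has the modulus $\{v_j\}_{j\in J}$, so $\bv_{j\in J}v_j\w\sigma_j\in\CS$.

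Every small family $\{\sigma_j^0\}$ with $\sigma^0_j\in\CS_{\phi_j}$ lies termwise below an approximation. To see this, first extend the family so that its index set $J$ is as required. For $i(t)\leq j\leq k$ and $\sigma\in\CS_{\phi_j}$ we have $t\prec\sub(\sigma,\phi_k)$. So, by Steps 1 and 2, we can recursively choose $\sigma_k^{n+1}\in\CS_{\phi_k}$ above $\sigma_k^n$ and above all $t\w\sigma_j^n$ with $i(t)\leq j\leq k$. Then $\sigma_k=\bv_n\sigma_k^n$ defines an approximation.

Hence the limits of approximations form a directed subset of $\CS$. Its join is $\bv_{j\in I}v_j\w\phi_j=\phi$. \end{proof}

\begin{proof}[Proof of (2)] Let $C$ be the rich cover and let $\kappa=\add(\CQ)$. For every non-empty set $X$ with $|X|\leq\lambda$, there is a \emph{coding map} $g:[C]^{<\omega}\lra X$, meaning one that is onto on the finite subsets of each subcover. Take a coding map $g$ for $\kappa$, and put $h(F)=\max_{G\subseteq F}g(G)$. Then $h$ is monotone, and it is unbounded in $\kappa$ on the finite subsets of each subcover.

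A \emph{system} is a directed marked poset $P$ with $P\in\CG_\infty$, together with a monotone map $k:P\lra[C]^{<\omega}$ such that $L_p\subseteq\da\bv k(p)$ for all $p$. An example is $P=[C]^{<\omega}$, with $k$ the identity and $L_F=\da\bv F$. For $I\in\CG_\infty$, let $\rk(I)$ be the least $\alpha$ with $I\in\CG_\alpha$; it is a successor ordinal. Since $I$ contains a good ideal, the set $k(I)=\bigcup_{p\in I}k(p)$ is a cover.

Let $\gamma$ be a limit ordinal. For $\eta<\gamma$ let $P_\eta$ be a system with $|P_\eta|\leq\lambda$ and $\rk(P_\eta)\geq\alpha_\eta$, where $\{\alpha_\eta\}$ is non-decreasing. Choose coding maps $g_\eta$ for the sets $P_\eta$, and define
\[P=\{(\eta,q,F)\mid\eta<\gamma,\ q\in P_\eta,\ F\in[C]^{<\omega},\ g_\eta(G)\leq q\text{ for all }G\subseteq F\}.\]
We call $\eta$ the level of $(\eta,q,F)$. Put $(\xi,p,F)\leq(\eta,q,G)$ if
\[(\xi=\eta,\ p\leq q,\ F\subseteq G)\quad\text{or}\quad(\xi<\eta,\ k(p)\cup F\subseteq G),\]
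and put
\[k(\eta,q,F)=k(q)\cup F,\qquad L_{(\eta,q,F)}=L_q\cap E_{h(F)}.\]
Since $P_\eta$ is directed, $(\eta,q,F)\in P$ for all sufficiently large $q$. So $P$ is a directed poset without a greatest element, and $k$ is monotone. We show that $P$ is a system with $\rk(P)>\alpha_\eta$ for all $\eta<\gamma$.

\textbf{Step 1}. $P\in\CG_\infty$.

Let $J$ be an ideal of $P_\eta$ that contains $g_\eta(G)$ for all $G\subseteq F$. Let $J[F]$ be the ideal of $P$ generated by its elements $(\eta,q,F)$ with $q\in J$. If $U$ is a witness for $J$, then $U\w E_{h(F)}$ is a witness for $J[F]$. If $J$ is a directed union of ideals $J_i$, then $J_i[F]$ is defined for all sufficiently large $J_i$, and these ideals have union $J[F]$. By induction on rank, $P_\eta[F]\in\CG_\infty$. The directed union of the $P_\eta[F]$ over $F$ is the set of all elements of level at most $\eta$. The union of these sets over $\eta$ is $P$.

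\textbf{Step 2}. Every good ideal $I$ of $P$ has a greatest level.

Suppose not, and let $\xi<\kappa$. Since $k(I)$ is a cover, there is $x\in I$ with $h(k(x))\geq\xi$. Take $y\in I$ above $x$ and of higher level. Every $(\eta,q,F)\geq y$ has $F\supseteq k(x)$, so its mark is contained in $E_\xi$. Hence a witness for $I$ is contained in every $E_\xi$, contradicting (\ref{chain}).

\textbf{Step 3}. Suppose that $I\in\CG_\infty$ has greatest level $\eta$. Then the ideal
\[\pi(I)=\da\{q\mid(\eta,q,F)\in I\text{ for some }F\}\]
of $P_\eta$ has rank at most $\rk(I)$.

The elements of level $\eta$ form a cofinal upper subset of $I$, so a witness for $I$ is a witness for $\pi(I)$. If $I$ is a directed union of ideals $I_i$, then all sufficiently large $I_i$ have greatest level $\eta$, and $\pi(I)$ is the directed union of the corresponding $\pi(I_i)$. The assertion follows by induction on rank.

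\textbf{Step 4}. If $I\in\CG_\infty$ has no greatest level and has an element of level $\xi$, then $\rk(I)>\alpha_\xi$.

We use induction on $\rk(I)$. By Step 2, $I$ is a directed union of ideals of smaller rank, and we may assume that each of them has an element of level $\xi$. If one of them has no greatest level, the induction hypothesis finishes the proof. Otherwise, choose two of them, $I_0\subseteq I_1$, such that the greatest level $\eta$ of $I_1$ exceeds that of $I_0$.

Let $G$ be a finite subset of $k(I_0)$. Then $G\subseteq k(x)$ for some $x\in I_0$, and $x$ lies below some $(\eta,q,F)\in I_1$. Hence $G\subseteq F$, and so $g_\eta(G)\leq q$. Since $k(I_0)$ is a cover and $g_\eta$ is a coding map, $\pi(I_1)=P_\eta$. By Step 3,
\[\rk(I)>\rk(I_1)\geq\rk(P_\eta)\geq\alpha_\eta\geq\alpha_\xi.\]

\textbf{Step 5}. There is a system of rank greater than $\lambda^+$.

By Steps 1 and 4, $P$ is a system with $\rk(P)>\alpha_\eta$ for all $\eta<\gamma$. If $\gamma<\lambda^+$, then $|P|\leq\lambda$. By recursion we obtain, for each $\alpha<\lambda^+$, a system of cardinality at most $\lambda$ and rank at least $\alpha$. At a successor use $\omega$ copies of the previous system, and at a limit use $\gamma=\alpha$ and $\alpha_\eta=\eta$.

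One more application, with $\gamma=\lambda^+$, gives a system of rank at least $\lambda^+$ and without a greatest element. Its rank is a successor ordinal, so it exceeds $\lambda^+$. Lemma \ref{marked} completes the proof. \end{proof}

\begin{cor}\label{trichotomy} If the unit of $\CQ$ is regular and Lindel\"of, then
\[\rho(\CQ)=\begin{cases}1,&\add(\CQ)=\infty,\\ 2,&\omega<\add(\CQ)<\infty,\\ \omega_1+1,&\add(\CQ)=\omega.\end{cases}\]\end{cor}

\begin{proof} The first two cases follow from Theorem \ref{two}. In the third case $1$ is not way below itself, so some countable cover has no finite subcover. This cover is rich, and Theorem \ref{long} applies with $\lambda=\omega$. \end{proof}

\begin{exmp}\label{lengths}
(1) Let $\CQ$ be a complete Boolean algebra with the countable chain condition. Its unit is Lindel\"of. Every covering ideal contains a maximal antichain, and the ideal generated by a maximal antichain consists of the elements that meet only finitely many of its members. So $\add(\CQ)>\omega$ says exactly that $\CQ$ is weakly distributive. Hence $\rho(\CQ)$ is $1$ if $\CQ$ is atomic, $2$ if it is weakly distributive but not atomic, and $\omega_1+1$ otherwise. The Lebesgue measure algebra of $[0,1]$ is of the second kind, and the algebra $R$ of regular open subsets of $\mathbb R$ is of the third.

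(2) Let $\CQ$ be the topology of a separable metrizable space $X$. If $X$ is locally compact, then $\rho(\CQ)=1$. Otherwise, take a countable base $\{B_n\}$ of open neighbourhoods at a point without a compact neighbourhood. Each $B_n$ is omitted by some covering ideal, and the intersection of these ideals does not cover the point. So $\rho(\CQ)=\omega_1+1$.

(3) For every infinite cardinal $\lambda$, the Boolean algebra $\CQ=R\times2^\lambda$ satisfies both hypotheses of Theorem \ref{long}. So $\rho(\CQ)=\lambda^++1$. \end{exmp}

The hypothesis of richness is tied to large cardinals. An infinite cardinal $\lambda$ is \emph{J\'onsson} if, for each $g:[\lambda]^{<\omega}\lra\lambda$, there is $H\subseteq\lambda$ of cardinality $\lambda$ with $g([H]^{<\omega})\neq\lambda$. We use two standard facts \cite[Sections 7 and 8]{Kanamori}. First, there is no J\'onsson cardinal if $V=L$. Second (Rowbottom's theorem), given a normal measure on a measurable cardinal $\lambda$ and a colouring of $[\lambda]^{<\omega}$ with fewer than $\lambda$ colours, there is a set of measure one on whose finite subsets the colour depends only on the cardinality.

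\begin{thm} \begin{enumerate}[(1)]
\item If there is no J\'onsson cardinal, then every quantale with regular unit has $\rho(\CQ)\in\{1,2\}$ or $\rho(\CQ)>\omega_1$.
\item If there is a measurable cardinal, then some frame with regular unit has $\rho(\CQ)\in\{3,4\}$.
\end{enumerate}\end{thm}

\begin{proof} (1) If $\rho(\CQ)>2$, then by Theorem \ref{two} we have $\add(\CQ)<\infty$, and some cover has no subcover of cardinality less than $\add(\CQ)$. Take a subcover of least cardinality $\lambda$. It is rich, because $\lambda$ is not J\'onsson. So $\rho(\CQ)>\lambda^+$ by Theorem \ref{long}(2).

(2) Let $\lambda$ be measurable, let $(M,m)$ be the Lebesgue measure algebra of $[0,1]$, and let $\CQ$ be the frame $M\times(\lambda+1)$. Its unit is regular. Since $M$ is atomless, $\add(\CQ)\leq2^{|M|}<\lambda$. The cover $\{(1,\xi)\mid\xi<\lambda\}$ has no subcover of cardinality less than $\lambda$. So $\rho(\CQ)>2$ by Theorem \ref{two}.

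We check (D). Let $L$ be a lower set whose Scott closure contains the top. For all $n<\omega$ and $\xi<\lambda$, it meets the Scott open set $\{(a,\zeta)\mid m(a)>1-2^{-n},\ \zeta>\xi\}$. Since $\lambda$ is regular and exceeds $|M|$, there is $a_n$ with $m(a_n)>1-2^{-n}$ and $(a_n,\xi)\in L$ for all $\xi<\lambda$. The elements $(\bw_{k\geq n}a_k,\xi)$ form a directed cover in $L$.

Now let $\phi\in\CW_\infty(A)$, and use Lemma \ref{filter}. For each $\chi\in\CU$ there is an increasing sequence $a^\chi$ in $M$, with join $1$, such that $(a^\chi_n,\xi)\in D_\chi$ for all $n<\omega$ and $\xi<\lambda$. Choose an $(a^\chi_n,\xi)$-successor $\chi_{n,\xi}$ of $\chi$. For a finite $S\subseteq\CU$ and $X\subseteq\lambda$, let $\CV(S,X)$ be the closure of $S$ under finite meets and the maps $\chi\mapsto\chi_{n,\xi}$ with $n<\omega$ and $\xi\in X$. This construction preserves directed unions in $X$, and $\CV(S,X)$ is countable when $X$ is finite.

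Fix $S$, and colour each $G\in[\lambda]^{<\omega}$ by the countable set $c(G)=\{a^\chi\mid\chi\in\CV(S,G)\}$. There are fewer than $\lambda$ colours. Fix a normal measure. For each finite $F\subseteq\lambda$, Rowbottom's theorem gives a set $H_F$ of measure one for the colouring $G\mapsto c(F\cup G)$. Let $H$ be the diagonal intersection of the sets $\bigcap\{H_F\mid F\subseteq\gamma+1\}$, for $\gamma<\lambda$.

Let $F\subseteq\gamma+1$ be finite, and put $X=F\cup(H\setminus(\gamma+1))$. Since $H\setminus(\gamma+1)\subseteq H_F$, only countably many sequences $a^\chi$ occur with $\chi\in\CV(S,X)$. By weak distributivity, the ideals of $M$ that they generate have a covering intersection $E$. Lemma \ref{filter}(3), with $T=E\times X$, gives $\CV(S,X)^\da\in\CW_1(A)$. Taking directed joins over $F$, then over $\gamma$, then over $S$, we obtain
\[\CV(S,(\gamma+1)\cup H)^\da\in\CW_2(A),\qquad\CV(S,\lambda)^\da\in\CW_3(A),\qquad\phi=\CU^\da\in\CW_4(A).\]
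So $\rho(\CQ)\leq4$. \end{proof}

\section{Fullness of the Scott $\CQ$-topology functor}

We recall the setting of \cite{LZZ}. A fuzzy lower set $\phi$ with $\bv_x\phi(x)=1$ is a \emph{flat ideal} if $\phi\otimes-$ preserves binary meets, and an \emph{irreducible ideal} if $\sub(\phi,-)$ preserves binary joins of fuzzy lower sets. In this section $\Phi$ is a class of flat ideals that contains the representables and is closed under the maps $f^\ra$.

A fuzzy upper set $\chi$ of $A$ is \emph{$\Phi$-open} if $\chi(\sup\phi)=\phi\otimes\chi$ whenever $\phi\in\Phi(A)$ has a supremum; the inequality $\geq$ is automatic. The $\Phi$-open sets form the $\CQ$-topology of $\Sigma_\Phi(A)$. A map $f:A\lra B$ is \emph{continuous} if $\chi\circ f$ is $\Phi$-open whenever $\chi$ is. The functor $\Sigma_\Phi$ is full if every continuous map preserves the $\CQ$-order and the existing suprema of members of $\Phi$.

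Let $\CO_\Phi$ be the set of $\Phi$-open sets of $(Q,d_R)$, where $d_R(x,y)=y\ra x$. Its members are antitone maps $Q\lra Q$. A fuzzy lower set $\psi$ of $A$ is a $\CQ$-order preserving map $A\lra(Q,d_R)$, and $\sup\psi^\ra(\phi)=\sub(\phi,\psi)$ \cite[Example 2.12]{LZZ}. Hence
\begin{equation}\label{open}\chi(\sub(\phi,\psi))=\phi\otimes(\chi\circ\psi)\qquad(\chi\in\CO_\Phi,\ \phi\in\Phi(A),\ \psi\in\CP A).\end{equation}

\begin{thm}\label{full} The following are equivalent:
\begin{enumerate}[(1)]
\item $\Sigma_\Phi$ is full.
\item $c=\bw_{\chi\in\CO_\Phi}(\chi(c)\ra\chi(1))$ for all $c\in Q$.
\item In every $\CQ$-ordered set, $A(x,y)=\bw\{\chi(x)\ra\chi(y)\mid\chi\text{ is $\Phi$-open}\}$.
\end{enumerate}\end{thm}

\begin{proof} In (2) and (3) the inequality $\leq$ always holds.

$(1)\Rightarrow(2)$ Let $p$ be the meet in (2). We build a $\CQ$-ordered set in which every fuzzy upper set is open. Let $B_0=\{x,y\}$, with $B_0(x,y)=p$ and $B_0(y,x)=0$. Obtain $B_{n+1}$ from $B_n$ by adding a point $\hat\psi$ for each $\psi\in\CP B_n$. Put $B_{n+1}(b,\hat\psi)=\psi(b)$ for $b\in B_n$, and $B_{n+1}(\hat\psi,b)=0$ for all $b\neq\hat\psi$. Let $B$ be the union of the $B_n$.

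Suppose $\phi\in\CP B$ has a supremum $a\in B_n$. Then $\phi\leq\y(a)$, so $\phi$ vanishes outside $B_n$. Let $\psi$ be its restriction to $B_n$. Then $\phi\leq\y(\hat\psi)$, so
\[\phi(a)=B(a,\hat\psi)=\sub(\phi,\y(\hat\psi))=1.\]
Thus $\phi=\y(a)$. It follows that every fuzzy upper set of $B$ is $\Phi$-open.

Define $f:B\lra(Q,d_R)$ by $f(x)=c$, $f(y)=1$, and $f(b)=0$ for $b\notin B_0$. For $\chi\in\CO_\Phi$, the value $\chi(0)$ is the largest value of $\chi$, and $p\w\chi(c)\leq\chi(1)$. So $\chi\circ f$ is a fuzzy upper set, and $f$ is continuous. By (1), $p\leq d_R(c,1)=c$.

$(2)\Rightarrow(3)$ By (\ref{open}), $\chi\circ A(-,y)$ is $\Phi$-open for each $\chi\in\CO_\Phi$. Apply (2) to $c=A(x,y)$.

$(3)\Rightarrow(1)$ Let $f:A\lra B$ be continuous. By (3) for $B$, it preserves the $\CQ$-order. Let $\phi\in\Phi(A)$ have a supremum, and let $\chi$ range over the $\Phi$-open sets of $B$. Then
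\begin{align*}B(f(\sup\phi),b)&=\bw_\chi\big((\phi\otimes(\chi\circ f))\ra\chi(b)\big)\\
&=\bw_x\big(\phi(x)\ra B(f(x),b)\big)=\sub(f^\ra(\phi),\y(b)).\end{align*}
So $f(\sup\phi)$ is a supremum of $f^\ra(\phi)$. \end{proof}

For $[0,1]$ with a left continuous t-norm we use three results of \cite{LZZ}. Forward Cauchy nets in $([0,1],d_R)$ converge to their Yoneda limits in the usual sense (Lemma 3.11 there). Irreducible ideals and forward Cauchy ideals coincide, and they are flat (Theorems 3.13 and 3.15). For a continuous t-norm, $\CF=\CW$ holds if and only if the t-norm is Archimedean (Theorem 3.18).

\begin{thm}\label{t-norm} Let $\CQ$ be $[0,1]$ with a continuous t-norm. Then $\Sigma_\Phi$ is full if and only if $\Phi$ is a subclass of $\CW$. In particular, $\Sigma_\CF$ is full if and only if the t-norm is Archimedean. \end{thm}

\begin{proof} Suppose $\Sigma_\Phi$ is full. Let $\phi\in\Phi(A)$ and $\psi_1,\psi_2\in\CP A$. Each $\chi\in\CO_\Phi$ is antitone on a chain, so it turns binary joins into meets. By (\ref{open}) and flatness,
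\begin{align*}\chi(\sub(\phi,\psi_1\vee\psi_2))&=\big(\phi\otimes(\chi\circ\psi_1)\big)\wedge\big(\phi\otimes(\chi\circ\psi_2)\big)\\
&=\chi\big(\sub(\phi,\psi_1)\vee\sub(\phi,\psi_2)\big).\end{align*}
By Theorem \ref{full}(3), the members of $\CO_\Phi$ separate points. So $\phi$ is irreducible, hence forward Cauchy.

Conversely, let $\Phi$ be a subclass of $\CW$. For $q\in[0,1]$ put
\[\chi_q(x)=q\vee\bv_{x'>x}(x'\ra q).\]
We check that $(y\ra x)\w\chi_q(x)\leq\chi_q(y)$. Let $p=y\ra x$ and $x'>x$, so that $p\w y<x'$. If $y<1$, continuity gives $y'>y$ with $p\w y'\leq x'$, and then $p\w(x'\ra q)\leq y'\ra q$. If $y=1$, then $p\leq x'$, and so $p\w(x'\ra q)\leq q$. Thus $\chi_q$ is a fuzzy upper set of $([0,1],d_R)$.

The map $\chi_q$ is lower semicontinuous. So, if $\phi$ is generated by a forward Cauchy net $\{a_i\}$, then $\chi_q(\sup\phi)\leq\liminf_i\chi_q(a_i)=\phi\otimes\chi_q$. Hence $\chi_q\in\CO_\Phi$. For $q>c$ we have $\chi_q(c)=1$ and $\chi_q(1)=q$. This gives condition (2) of Theorem \ref{full}. \end{proof}

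\begin{exmp} Continuity of the t-norm cannot be weakened to left continuity. Let $Q$ consist of $0$ and the elements $r\varepsilon^n$, where $r\in(0,1]$, $n\geq0$ is an integer, and $\varepsilon$ is a formal positive infinitesimal. With the evident order and multiplication, $Q$ is a quantale that is order isomorphic to $[0,1]$. So it defines a left continuous t-norm.

Let $\chi\in\CO_\CW$. The sequence $\{\varepsilon^n/m\}_{m\geq1}$ has Yoneda limit $\varepsilon^{n+1}$ in $(Q,d_R)$. Hence
\[\chi(\varepsilon^{n+1})=\bv_m\chi(\varepsilon^n/m),\qquad\tfrac1m\w\chi(\varepsilon^n/m)\leq\chi(\varepsilon^n)\leq\chi(\varepsilon^n/m).\]
So the values $\chi(\varepsilon^n)$ are either all $0$ or all have the same exponent. Therefore $\varepsilon\leq\chi(\varepsilon^2)\ra\chi(1)$ for every $\chi\in\CO_\CW$, and $\Sigma_\CW$ is not full. \end{exmp}

The last result concerns frames. It is related to the difficulty of recovering the order from the Scott topology in constructive domain theory, for which see \cite{deJong}. The flat ideal in the proof is a two-point form of the one in \cite[Lemma 3.19]{LZZ}.

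\begin{thm} If $\CQ$ satisfies the law of double negation, then $\Sigma_\CF$ is full. If $\CQ$ is a frame, then $\Sigma_\CF$ is full if and only if $\CQ$ is a Boolean algebra. \end{thm}

\begin{proof} Under double negation, $\neg\,\sub(\phi,\mathrm{id})=\phi\otimes\neg$ for every fuzzy lower set $\phi$ of $(Q,d_R)$ \cite[Lemma 2.9]{LZZ}. So $\neg\in\CO_\CF$. Since $\neg c\ra\neg1=c$, Theorem \ref{full} applies.

Now let $\CQ$ be a frame for which $\Sigma_\CF$ is full. Let $a\in Q$ and $b=a\vee\neg a$, so that $\neg b=0$. On the two-element chain $\{x<y\}$ define $\phi(x)=1$ and $\phi(y)=b$. For a fuzzy upper set $\chi$ we have $\phi\otimes\chi=(\chi(x)\vee b)\wedge\chi(y)$, so $\phi$ is a flat ideal. Since $\sub(\phi,\y(x))=\neg b=0$, equation (\ref{open}) gives
\[\chi(a)\leq\chi(0)\leq\chi(1)\vee b\qquad(\chi\in\CO_\CF).\]
Also $b\leq\neg\neg a\ra a=d_R(a,\neg\neg a)$. Therefore
\[\chi(a)\leq\chi(1)\vee(b\wedge\chi(a))\leq\chi(\neg\neg a)\]
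for all $\chi\in\CO_\CF$. By Theorem \ref{full}(3), $d_R(a,\neg\neg a)=1$, that is, $\neg\neg a\leq a$. \end{proof}

\begin{thebibliography}{99}
\bibitem{AK} M.H. Albert, G.M. Kelly, The closure of a class of colimits, J. Pure Appl. Algebra 51 (1988) 1--17.
\bibitem{BvBR} M.M. Bonsangue, F. van Breugel, J.J.M.M. Rutten, Generalized metric spaces: completion, topology, and powerdomains via the Yoneda embedding, Theoret. Comput. Sci. 193 (1998) 1--51.
\bibitem{deJong} T. de Jong, Apartness, sharp elements, and the Scott topology of domains, Math. Structures Comput. Sci. (2023), doi:10.1017/S0960129523000282.
\bibitem{FS} R.C. Flagg, P. S\"underhauf, The essence of ideal completion in quantitative form, Theoret. Comput. Sci. 278 (2002) 141--158.
\bibitem{FSW} R.C. Flagg, P. S\"underhauf, K.R. Wagner, A logical approach to quantitative domain theory, Topology Atlas Preprint 23, 1996.
\bibitem{Gierz} G. Gierz, K.H. Hofmann, K. Keimel, J.D. Lawson, M. Mislove, D.S. Scott, Continuous Lattices and Domains, Cambridge University Press, 2003.
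\bibitem{HW} D. Hofmann, P. Waszkiewicz, Approximation in quantale-enriched categories, Topology Appl. 158 (2011) 963--977.
\bibitem{Kanamori} A. Kanamori, The Higher Infinite, second edition, Springer, 2003.
\bibitem{Kelly} G.M. Kelly, Basic Concepts of Enriched Category Theory, Cambridge University Press, 1982.
\bibitem{LZ07} H. Lai, D. Zhang, Complete and directed complete $\Omega$-categories, Theoret. Comput. Sci. 388 (2007) 1--25.
\bibitem{LZ20} H. Lai, D. Zhang, Completely distributive enriched categories are not always continuous, Theory Appl. Categ. 35 (2020) 64--88.
\bibitem{LZZ} H. Lai, D. Zhang, G. Zhang, A comparative study of ideals in fuzzy orders, arXiv:1704.05172.
\bibitem{LiZ} W. Li, D. Zhang, Scott approach distance on metric spaces, Appl. Categ. Structures 26 (2018) 1067--1093.
\bibitem{Vickers} S. Vickers, Localic completion of generalized metric spaces I, Theory Appl. Categ. 14 (2005) 328--356.
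\bibitem{Wagner} K.R. Wagner, Liminf convergence in $\Omega$-categories, Theoret. Comput. Sci. 184 (1997) 61--104.
\bibitem{WYL} G. Wu, W. Yao, Q. Li, Topological representations for frame-valued domains via $L$-sobriety, arXiv:2406.13595.
\bibitem{ZZ} D. Zhang, G. Zhang, Sober topological spaces valued in a quantale, arXiv:2103.02801.
\end{thebibliography}

\end{document}
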